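# Averaging over Lags: A Minimax-Regret Estimand under Selection on Fixed Effects and Past Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treatment take-up often responds to both permanent traits and recent outcomes. Matching, difference-in-differences (DID), and their hybrid (DIDM) are then generally all biased. We find the smallest worst-case bias that any estimand can achieve, up to a constant factor. Untreated outcomes are bounded and stationary up to time effects, with unrestricted heterogeneity, serial dependence, and factor structure. For every class of selection rules, the minimax bias has the order of the sequential Rademacher complexity of the class. One estimand attains it for all classes: the average of the matching estimands over lag lengths. DID, DIDM, and matching on any given number of lags all fail to do so. Under additive time effects, we also give an estimator with a finite-sample guarantee.

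## 1. Introduction

Workers enter training because their earnings are persistently low, and also because their earnings have just fallen (Ashenfelter and Card, 1985). DID is designed for the first kind of selection, and matching on lagged outcomes (M) for the second. A researcher who suspects both must still report a number.

Park and Sasaki (2026) treat this as a decision problem. They give conditions under which DIDM lies between M and DID, and deduce that it minimizes worst-case regret among the three. Their analysis takes the true effect to equal one of the three estimands, and it allows no other report. Two questions remain. What should be reported when none of the three identifying assumptions holds? How accurate can any report be?

This paper answers both for stationary panels. Each unit has a latent type of any dimension. The type governs its untreated outcomes and the rule by which its last $k$ outcomes determine its treatment probability. The rules belong to a class $\Pi$. With $T$ pre-treatment periods, our main result is

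$$
\text{minimax bias over all estimands}\;\asymp\;\mathfrak R_T(\Pi),
$$

where $\mathfrak R_T$ is the sequential Rademacher complexity of online learning theory. The constants depend only on $k$ and on overlap. The optimal order is attained by *lag-averaged matching*: match on the last $j$ outcomes for each $j$ between $T/2$ and $T$, and average the results. This requires no knowledge of $k$ or $\Pi$.

The argument rests on one observation. Matching is biased only if the next outcome carries information about the unit's selection rule that the matched history does not. Such information cannot keep arriving at every date, and $\mathfrak R_T(\Pi)$ measures how much can arrive per period. Stationarity turns this statement about most dates into a statement about most lag lengths. The history never has to reveal the type.

There are three implications.

1. With logit selection and bounded unit-specific coefficients, the bias is $O(T^{-1/2})$, whatever the outcome dynamics.
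2. Averaging matters. Matching on all $T$ lags has worst-case bias bounded away from zero, as do DID and DIDM.
3. The effect can be recovered uniformly as $T\to\infty$ if and only if the selection rules are online learnable. Unit-specific eligibility cutoffs are not.

### 1.1 Relation to the Literature

The first related literature compares M with DID. Angrist and Pischke (2009) and Ding and Li (2019) obtain a bracket when one of the two is valid, and Park and Sasaki (2026) place DIDM inside it. Demetrescu et al. (2025) show that the bracket can miss the truth when both sources of selection are present. Ham and Miratrix (2024) show in a linear model that matching on more lags reduces bias. Proposition 3.2 shows that this conclusion has no uniform nonparametric counterpart.

The second literature uses long histories to control for latent types. Athey and Imbens (2025) identify average effects in a smooth nonparametric factor model, under a rank condition and without selection on lagged outcomes. The closest papers allow both kinds of selection. Arkhangelsky and Hirshberg (2023) require features of the history to approximate the latent conditional mean. Zhang (2026) requires a finite-dimensional type, Markov and weak-dependence conditions, and histories that are informative about the type. These two papers obtain asymptotic normality, and Zhang covers staggered adoption; we do neither. We drop their conditions in exchange for stationarity and a restriction on selection rules. To our knowledge, ours is the first bias bound of this generality, and the first with a matching lower bound for every class of rules.

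Our tools come from a third literature, on online learning. Sequential Rademacher complexity and the symmetrization in Lemma A.1 are due to Rakhlin, Sridharan and Tewari (2015). The complexity calculations for particular classes are standard (Littlestone, 1988; Rakhlin and Sridharan, 2014). Averaging over history lengths adapts online-to-batch conversion (Cesa-Bianchi, Conconi and Gentile, 2004); Sharan et al. (2018) use a related argument for prediction from short windows. The forecaster in Section 5 is a form of defensive forecasting (Vovk, Takemura and Shafer, 2005). Chen (2023) brought online learning to synthetic control, bounding prediction loss relative to the best weights in hindsight. Our bounds concern confounding bias relative to the true effect.

## 2. Setup and Estimands

Outcomes are observed at $t=-T+1,\dots,1$. Units with $W=1$ are treated at $t=1$, and no unit is treated earlier. The potential outcomes $Y_1(0)$ and $Y_1(1)$ are integrable, and $Y_1=Y_1(W)$.

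Let $U$ be a unit's latent type. Let $F=(F_t)_{t\in\mathbb Z}$ be unobserved aggregate shocks shared by all units, possibly degenerate. All variables take values in standard Borel spaces, and all maps are Borel.

A large cross-section reveals $P_F$, the law of $(Y_{-T+1},\dots,Y_0,W,Y_1)$ given $F$. The target is the average treatment effect on the treated,

$$
\theta=E[Y_1(1)-Y_1(0)\mid W=1,F].
$$

### 2.1 Candidate Estimands

An *estimand* is any measurable function of $P_F$. DID compares the mean of $Y_1-Y_0$ across treatment groups. DIDM does so conditional on a lag $Y_{-s}$, and M compares $Y_1$ conditional on $Y_{-s}$.

With $H_j=(Y_{-j+1},\dots,Y_0)$, matching on $j$ lags is

$$
\theta_j=E[Y_1\mid W=1,F]-E\big[\,E[Y_1\mid W=0,H_j,F]\,\big|\,W=1,F\big].
$$

Lag-averaged matching is

$$
\bar\theta_T=\frac1N\sum_{j=T-N+1}^{T}\theta_j,\qquad N=\lceil T/2\rceil .
$$

### 2.2 Identification Conditions

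Let $V=(V_t)_{t\in\mathbb Z}$ be the untreated outcome process net of time effects. Fix $k\ge0$ and put $X_t=(V_{t-k+1},\dots,V_t)$. Throughout, $T\ge\max\{1,2k\}$.

**Assumption 2.1 (Stationarity up to Time Effects).**

1. Given $U$, the process $(V_t,F_t)_{t\in\mathbb Z}$ is strictly stationary, and $|V_t|\le1$.
2. For $t\le0$, $Y_t=h_t(V_t)$ for an unknown injective function $h_t$.
3. $E[Y_1(0)\mid U,V,F,W]=g(V_1,X_0)$ for an unknown function $g$ with values in an interval of length $2$.

Fix $\kappa\in(0,1/2)$ and a nonempty class $\Pi$ of functions $[-1,1]^k\to[\kappa,1-\kappa]$. For measurability, every member of $\Pi$ is assumed to be a pointwise limit of members of a fixed countable subclass.

**Assumption 2.2 (Selection on Types and Lags).** $P(W=1\mid U,V,F)=\pi_U(X_0)$, where $\pi_u\in\Pi$ for every $u$.

Call a data-generating process satisfying both assumptions a *world*, and let $\mathcal Q(\Pi)$ be the set of worlds. Each familiar design is valid in some of them:

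- If $\Pi$ has one member, matching on the last $k$ outcomes is valid.
- If $k=0$ and time effects are additive with no other aggregate shocks, DID is valid.
- If outcomes are a fixed effect plus a time effect plus independent i.i.d. noise, and selection depends on $(U,V_{-s})$ with $s\ge1$, DIDM is valid.

In general, none of the three is valid.

## 3. The Bias of Matching across Lag Lengths

### 3.1 A Nonparametric Bound

Let $\varepsilon_1,\dots,\varepsilon_T$ be independent fair signs. A *tree* is a sequence of points $x_t=x_t(\varepsilon_1,\dots,\varepsilon_{t-1})\in[-1,1]^k$. The sequential Rademacher complexity of $\Pi$ is

$$
\mathfrak R_T(\Pi)=\sup_{\text{trees}}\;E\,\sup_{\pi\in\Pi}\frac1T\sum_{t=1}^T\varepsilon_t\,\pi(x_t).
$$

**Proposition 3.1.** *In every world in $\mathcal Q(\Pi)$,*

$$
\frac1N\sum_{j=T-N+1}^TE|\theta_j-\theta|\;\le\;\frac4{\kappa^2}\,\mathfrak R_T(\Pi).
$$

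The expectation is over aggregate shocks. Without such shocks, the bound is deterministic.

**Remark 3.1 (Misspecification and longer horizons).** Suppose the true treatment probability is any function $\pi^*(U,V,F)\in[\kappa,1-\kappa]$ with $E|\pi^*-\pi_U(X_0)|\le\eta$. Then the bound increases by at most $2\eta/\kappa^2$. This covers weak dependence on remote lags or on future shocks. Separately, consider a horizon $\tau\le N$, and let Assumption 2.1(3) hold for $Y_\tau(0)$ with $g(V_1,\dots,V_\tau,X_0)$. Then the bound holds with $\mathfrak R_{\lceil N/\tau\rceil}$ in place of $\mathfrak R_T$.

### 3.2 The Failure of Fixed Designs

Proposition 3.1 controls an average, and the average cannot be replaced by a single term. Let $k=1$, and let $\Pi_0$ consist of the affine rules with values in $[1/4,3/4]$.

**Proposition 3.2.** *Take any one of the following estimands: DID; M or DIDM with any lag $s\ge0$; or $\theta_j$ with any $j\le T$. There is a world in $\mathcal Q(\Pi_0)$, with binary outcomes and no time effects or aggregate shocks, in which its bias is at least $1/10$.*

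By Corollary 4.1 below, $\bar\theta_T$ has bias $O(T^{-1/2})$ throughout $\mathcal Q(\Pi_0)$.

## 4. The Minimax-Regret Choice among All Estimands

### 4.1 The Minimax-Regret Result

An oracle who observes $U$ can identify $\theta$ by matching on $(U,X_0)$. Under absolute loss, the regret of an estimand $a$ relative to this oracle is $E_Q|a(P_F)-\theta|$ in world $Q$. Define

$$
\mathcal M_T(\Pi)=\inf_a\sup_{Q\in\mathcal Q(\Pi)}E_Q|a(P_F)-\theta| .
$$

The infimum includes estimands tailored to $\Pi$.

**Theorem 4.1 (Minimax-regret optimality of lag-averaged matching).** *For every class $\Pi$,*

$$
\frac{\mathfrak R_T(\Pi)}{2(k+2)}\;\le\;\mathcal M_T(\Pi)\;\le\;\sup_{Q\in\mathcal Q(\Pi)}E_Q|\bar\theta_T-\theta|\;\le\;\frac{4\,\mathfrak R_T(\Pi)}{\kappa^2}.
$$

*The lower bound also applies to every estimator based on a sample of any size from $P_F$.*

Thus $\bar\theta_T$ is within a factor $8(k+2)/\kappa^2$ of the best possible estimand, simultaneously for all $\Pi$ and all $T\ge 2k$. The lower bound uses only finitely many types and a static factor model with stationary factors.

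For explicit rates, fix $k\ge1$, $\beta>0$ and $\Lambda\ge1$. Let $\Pi_\beta$ be the Hölder class of rules whose derivatives of order less than $\beta$ are bounded by $\Lambda$, and whose derivatives of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $\Lambda$. Put

$$
r_T=\begin{cases}T^{-1/2},&k<2\beta,\\ T^{-1/2}\log(eT),&k=2\beta,\\ T^{-\beta/k},&k>2\beta.\end{cases}
$$

Below, $c$ and $C$ are positive constants that depend only on $(k,\kappa,\beta,\Lambda)$.

**Corollary 4.1.** *The following statements hold for $\mathcal M_T(\Pi)$ and for the worst-case regret of $\bar\theta_T$.*

1. *It is zero if $|\Pi|=1$. Otherwise it is at least a positive multiple of $T^{-1/2}$. For finite $\Pi$, it is at most $4\kappa^{-2}\sqrt{2\log|\Pi|/T}$.*
2. *For $\Pi_\beta$, it lies between $c\,T^{-\min\{1/2,\beta/k\}}$ and $Cr_T$.*
3. *For the cutoff rules $x\mapsto\kappa+(1-2\kappa)\mathbf 1\{x\le z\}$, $z\in[-1,1]$, it is at least $(1-2\kappa)/12$ for every $T$.*
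4. *It tends to zero if and only if $\Pi$ has finite sequential fat-shattering dimension at every positive scale.*

The dimension in part 4, at scale $\gamma$, is the largest depth of a tree $(x_t)$ for which there is a real-valued tree $(s_t)$ with the following property. For each sign sequence, some $\pi\in\Pi$ satisfies $\varepsilon_t(\pi(x_t)-s_t)\ge\gamma/2$ for all $t$. Its finiteness is the standard criterion for online learnability.

**Interpretation:** The worst-case bias is governed by how much units differ in the way they select. It does not grow with the dimension of the type, the number of factors, or the persistence of shocks. Part 3 shows that counting the parameters of the rule is not enough. A single unit-specific cutoff can defeat every method, whereas a smooth rule with many coefficients cannot.

### 4.2 A Parametric Illustration

Let $Y_{it}(0)=\delta_t+V_{it}$, where

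$$
V_{it}=\alpha_i+\rho_iV_{i,t-1}+\lambda_i'F_t+e_{it},\qquad 
P(W_i=1\mid U_i,V_i,F)=\frac1{1+\exp(-a_i-b_iV_{i0})}.
$$

Take $U_i=(\alpha_i,\rho_i,\lambda_i,a_i,b_i)$. Suppose $(F_t,e_{it})$ is stationary given $U_i$, and $V_i$ is a jointly stationary solution bounded by one.

If $|a_i|+|b_i|\le A$, the rules lie in a Hölder class with $k=\beta=1$. Hence

$$
E|\bar\theta_T-\theta|\le C_AT^{-1/2}.
$$

The constant depends on $A$ alone. The factors may be weak or numerous, the $\rho_i$ may be arbitrarily close to one, and all coefficients may be arbitrarily correlated.

## 5. Estimation under Additive Time Effects

Estimating $\theta_j$ directly requires a regression on $j$ lags. Under additive time effects, the rate $r_T$ can be reached without such a regression.

**Assumption 5.1.** $F$ is degenerate, $EV_t=0$, and $|Y_1|\le2$. For unknown constants $\delta_t$, we have $h_t(v)=\delta_t+v$ and $g(v,x)=\delta_1+v$. We observe $n$ i.i.d. units.

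Let $\Phi$ be the piecewise-polynomial feature map of Lemma A.2, which depends on $(k,\beta,T)$. For a sequence $v_1,v_2,\dots$ in $[-1,1]$, put $x_t=(v_{t-k+1},\dots,v_t)$ and $S_k=0$. For $t\ge k$, define

$$
b_t=\operatorname{sgn}\langle S_t,\Phi(x_t)\rangle,\qquad S_{t+1}=S_t+(v_{t+1}-b_t)\Phi(x_t).\tag{1}
$$

Write $b(v_1,\dots,v_j)=b_j$ for the resulting forecast of $v_{j+1}$. The estimator has three steps.

1. Form $\lfloor n/m\rfloor$ groups of $m$ units, discarding any remainder. For $t\le0$, let $\tilde V_{it}$ be $Y_{it}$ minus its group mean, clipped to $[-1,1]$.
2. Give each unit the baseline
$$
B_i=\frac1{T-k+1}\sum_{j=k}^Tb(\tilde V_{i,-j+1},\dots,\tilde V_{i0}).
$$
3. Let $\hat\theta$ be the treated-minus-control difference in the means of $Y_{i1}-B_i$. An empty mean is zero.

This is DID with a lag-averaged forecast in place of $Y_{i0}$.

**Theorem 5.1.** *Uniformly over worlds in $\mathcal Q(\Pi_\beta)$ satisfying Assumption 5.1, for $1\le m\le n$,*

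$$
E|\hat\theta-\theta|\le C\Big(r_T+m^{-\min\{\beta,1\}/2}+\sqrt{m/n}\Big).
$$

*Over the same worlds, every estimator has worst-case mean absolute error at least $c\,T^{-\beta/k}$, for every $n$.*

If $\beta\ge1$ and $n\ge T^2$, choosing $m=T$ gives error $O(r_T)$. This is optimal when $k>2\beta$. For $k\le2\beta$, we do not claim optimality within the additive model.

## 6. Conclusion

When selection may depend on both types and past outcomes, each of M, DID, and DIDM can remain biased however long the panel is. Lag-averaged matching achieves the smallest possible order of worst-case bias, and that order is the sequential complexity of the selection rules.

The guarantee has limits. It requires stationarity up to time effects, and its constants make it uninformative in very short panels. Theorem 4.1 concerns estimands. Whether its rate can be reached with polynomially many units under nonadditive aggregate shocks is left open.

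## Appendix A. Mathematical Proofs

Write $\mathfrak R_T=\mathfrak R_T(\Pi)$. The sequence $T\mathfrak R_T$ is nondecreasing. Indeed, extending a tree adds a conditionally mean-zero term for each $\pi$, so Jensen's inequality applies.

### A.1 The Upper Bound

**Lemma A.1.** *Let $(\mathcal F_j)$ be a filtration. For $N$ consecutive indices $j$, let $X_j\in[-1,1]^k$ be $\mathcal F_j$-measurable. Let $\xi_j$ be $\mathcal F_{j+1}$-measurable, with $|\xi_j|\le2$ and $E[\xi_j\mid\mathcal F_j]=0$. Then, for any random member $\pi_U$ of $\Pi$,*

$$
E\sum_j\pi_U(X_j)\xi_j\le2N\mathfrak R_N .
$$

*Proof.* Conditional on all the original variables, draw independent signs $\varepsilon_j$ with means $\xi_j/2$. The left side equals

$$
2E\sum_j\varepsilon_j\pi_U(X_j)\le2E\sup_{\pi\in\Pi}\sum_j\varepsilon_j\pi(X_j).
$$

The earlier signs are generated from $\mathcal F_j$-measurable means and independent noise. Hence $\varepsilon_j$ has mean zero given $\mathcal F_j$ and the earlier signs. It is therefore a fair sign, independent of $(X_i)_{i\le j}$ and $(\varepsilon_i)_{i<j}$.

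The law of the sequence $(X_j,\varepsilon_j)$ can thus be generated from i.i.d. fair signs and independent uniform variables, with one uniform used to draw each $X_j$ given its past. Conditional on the uniforms, $(X_j)$ is a tree. The expected supremum is then at most $N\mathfrak R_N$. ∎

**Proof of Proposition 3.1.** Let $\mathcal G_j=\sigma(F,V_{-j+1},\dots,V_0)$. Since each $h_t$ is injective, $\mathcal G_j=\sigma(F,H_j)$. Put $p_j=P(W=1\mid\mathcal G_j)\in[\kappa,1-\kappa]$.

The control regression is $m_j=E[(1-W)Y_1(0)\mid\mathcal G_j]/(1-p_j)$. Direct substitution gives

$$
E[W(Y_1(0)-m_j)\mid\mathcal G_j]=\frac{\operatorname{Cov}(W,Y_1(0)\mid\mathcal G_j)}{1-p_j}.
$$

Therefore

$$
\theta_j-\theta=\frac1{P(W=1\mid F)}\,E\left[\frac{\operatorname{Cov}(W,Y_1(0)\mid\mathcal G_j)}{1-p_j}\,\middle|\,F\right].\tag{2}
$$

Let $Z_{t+1}=g(V_{t+1},X_t)$. By Assumptions 2.1(3) and 2.2, the covariance in (2) equals

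$$
E\big[\pi_U(X_0)\,(Z_1-E[Z_1\mid\mathcal G_j])\,\big|\,\mathcal G_j\big].
$$

Now shift time forward by $j$. This preserves the joint law of $(U,V,F)$, and it leaves unchanged the $\sigma$-field generated by the whole path $F$. With $\mathcal F_j=\sigma(F,V_1,\dots,V_j)$, the covariance therefore has the same distribution as

$$
D_j=E\big[\pi_U(X_j)\,(Z_{j+1}-E[Z_{j+1}\mid\mathcal F_j])\,\big|\,\mathcal F_j\big].
$$

Put $\xi_j=\operatorname{sgn}(D_j)\,(Z_{j+1}-E[Z_{j+1}\mid\mathcal F_j])$. Then (2) yields

$$
E|\theta_j-\theta|\le\kappa^{-2}E|D_j|=\kappa^{-2}E[\pi_U(X_j)\xi_j].
$$

Every $j$ in the average is at least $k$. So $X_j$ is $\mathcal F_j$-measurable and $\xi_j$ is $\mathcal F_{j+1}$-measurable. Also $|\xi_j|\le2$ and $E[\xi_j\mid\mathcal F_j]=0$. By Lemma A.1,

$$
\sum_jE|\theta_j-\theta|\le2\kappa^{-2}N\mathfrak R_N\le2\kappa^{-2}T\mathfrak R_T .
$$

Divide by $N\ge T/2$. ∎

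*Proof of Remark 3.1.* Replacing $\pi^*$ by $\pi_U(X_0)$ changes the covariance in (2) by at most $2\eta$ in $L^1$.

At horizon $\tau$, the variable $\xi_j$ is $\mathcal F_{j+\tau}$-measurable. Split the indices into residue classes modulo $\tau$, each with at most $M=\lceil N/\tau\rceil$ members. Applying Lemma A.1 to each class bounds $\sum_jE|D_j|$ by $2\tau M\mathfrak R_M\le4N\mathfrak R_M$. ∎

### A.2 The Failure of Fixed Designs

**Proof of Proposition 3.2.** In each world below, $Y_t(0)=V_t\in\{-1,1\}$ and the treatment effect is zero.

*DID, and DIDM with $s\ge1$.* Let the $V_t$ be i.i.d. fair signs, and let $\pi(x)=1/2-x/4$. The mean of $V_0$ is $-1/2$ among the treated and $1/2$ among controls. The mean of $V_1$ is zero in both groups. DID thus has bias $1$. Conditioning on the independent variable $V_{-s}$ changes nothing.

*Matching on one lag.* This case includes $\theta_1$ and DIDM with $s=0$. Let $U$ be a fair sign. Given $U$, let the $V_t$ be i.i.d. with mean $U/2$, and let $\pi_U=1/2+U/4$. Then $\operatorname{Var}(U\mid V_{-s})=3/4$, so $\operatorname{Cov}(W,V_1\mid V_{-s})=3/32$. Identity (2), with $\sigma(V_{-s})$ in place of $\mathcal G_j$, gives bias at least $3/16$.

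*Matching on $j\ge2$ lags.* Take three types, $0$, $+$ and $-$. Their population shares are $1/2,1/4,1/4$, and their treatment probabilities are $3/4,3/4,1/4$. Let $D$ be the product of the entries of $H_j$.

- For types $\pm$, $H_j$ is uniform and $V_{t+1}=\pm V_tV_{t-1}\cdots V_{t-j+1}$.
- For type $0$, $H_j$ is uniform on $\{D=1\}$ and $V_{t+1}=V_{t-j+1}$.

Each recursion permutes the support of $H_j$, so each defines a stationary process. Given $D$, the history is uniform and independent of the type and of $W$. We obtain:

| Event | Treated mass | Control mass | $E[V_1\mid H_j,W=0]$ |
|---|---|---|---|
| $D=-1$ | $1/8$ | $1/8$ | $1/2$ |
| $D=1$ | $1/2$ | $1/4$ | $-1/4+V_{-j+1}/2$ |

Since $j\ge2$, $E[V_{-j+1}\mid D]=0$. Hence $E[Wm_j]=1/16-1/8=-1/16$, whereas $E[WV_1]=0$. As $P(W=1)=5/8$, the bias is $1/10$. ∎

### A.3 The Minimax Theorem

**Proof of Theorem 4.1.** The upper bound follows from Proposition 3.1. For the lower bound, we turn a nearly optimal tree into a stationary panel.

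*Step 1: types.* Fix $\eta>0$. Let $U=(\varepsilon_1,\dots,\varepsilon_T)$ be uniform on the sign sequences. Choose a tree $(x_t)$ and rules $\pi_U\in\Pi$ such that

$$
E\sum_t\varepsilon_t\pi_U(x_t)\ge T\mathfrak R_T-\eta .
$$

With $e_t=(\varepsilon_1,\dots,\varepsilon_{t-1})$, define

$$
q_t=E[\pi_U(x_t)\mid e_t],\qquad c_t=E[\varepsilon_t\pi_U(x_t)\mid e_t],\qquad 
\mu_t=\frac{\operatorname{sgn}(c_t)}2\Big(\varepsilon_t+\frac{c_t}{1-q_t}\Big).
$$

Since $c_t=-E[\varepsilon_t(1-\pi_U(x_t))\mid e_t]$, we have $|c_t|\le1-q_t$, and so $|\mu_t|\le1$. Moreover,

$$
E[(1-\pi_U(x_t))\mu_t\mid e_t]=0,\qquad E[\pi_U(x_t)\mu_t\mid e_t]=\frac{|c_t|}{2(1-q_t)}.\tag{3}
$$

*Step 2: the panel.* Time runs in cycles of length $L=T(k+2)$. A cycle begins with $T$ blank periods and continues with $T$ blocks of $k+1$ periods.

The aggregate shock $F_s$ records the position of date $s$ in the cycle, together with a sign $\zeta_s$. The position of date $0$ is uniform. The $\zeta_s$ are i.i.d. fair signs, independent of the position, and $F$ is independent of $U$.

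In blank periods, $V_s=0$. The first $k$ periods of block $t$ list the coordinates of $x_t$. In the last period $s$ of block $t$, $V_s$ is a sign with conditional mean $\zeta_s\mu_t$, drawn with fresh independent noise.

Each $V_s$ is a fixed function of $U$, $F_s$ and i.i.d. noise, so the process is stationary given $U$. Put $Y_s(0)=V_s$ and $Y_1(1)=0$, and draw $W$ with probability $\pi_U(X_0)$. This world belongs to $\mathcal Q(\Pi)$.

*Step 3: the data do not reveal $\zeta_1$.* Let $A_t$ be the event that date $1$ ends block $t$. It is determined by $F$, has probability $1/L$, and is independent of $\zeta_1$. On $A_t$, we have $X_0=x_t$.

Because of the blank periods, the observed history $H_T$ lies inside the current cycle. It is therefore a function of $e_t$, the signs $(\zeta_s)_{s\le0}$, and past noise. In particular, it is independent of $(W,V_1)$ given $(F,e_t)$, and the law of $(e_t,H_T)$ does not involve $\zeta_1$.

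By (3),

$$
P(W=1\mid F,e_t)=q_t,\qquad P(W=0,V_1=\pm1\mid F,e_t)=\frac{1-q_t}2 .
$$

Treated units have $Y_1=0$. Hence, on $A_t$, flipping $\zeta_1$ leaves $P_F$ unchanged.

*Step 4: the effect depends on $\zeta_1$.* On $A_t$, (3) gives

$$
\theta=-\zeta_1\gamma_t,\qquad \gamma_t=\frac{E[\pi_U(x_t)\mu_t]}{Eq_t}\ge\frac{E|c_t|}2 .
$$

Given $A_t$, any estimand or estimator $a$ is independent of $\zeta_1$. Thus $E[|a-\theta|\mid A_t]\ge\gamma_t$. Summing over the disjoint events $A_t$,

$$
E|a-\theta|\ge\frac1{2L}\sum_tE|c_t|\ge\frac{T\mathfrak R_T-\eta}{2T(k+2)}.
$$

Let $\eta\downarrow0$. ∎

### A.4 Rates

**Lemma A.2.** *There is a finite-dimensional map $\Phi$ on $[-1,1]^k$, with $\|\Phi(x)\|\le1$, such that every $\pi\in\Pi_\beta$ has a coefficient vector $\alpha_\pi$ satisfying*

$$
\|\alpha_\pi\|\le C\sqrt T\,r_T,\qquad \sup_x|\pi(x)-\langle\alpha_\pi,\Phi(x)\rangle|\le Cr_T .
$$

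*Proof.* Let $J=\lceil(\log_2T)/k\rceil$. For $l=0,\dots,J$, partition the domain into $2^{lk}$ dyadic cubes. Let $\phi_l(x)$ have one coordinate for each cube and each monomial of degree less than $\beta$. That coordinate is zero off the cube. On the cube, it is the monomial evaluated after rescaling the cube to $[-1,1]^k$. Thus $\|\phi_l(x)\|\le C$.

Let $P_l$ be the piecewise Taylor polynomial of $\pi$ about the centers of the level-$l$ cubes, and let $P_{-1}=0$. Then $\|\pi-P_l\|_\infty\le C2^{-l\beta}$.

On each level-$l$ cube, $P_l-P_{l-1}$ is a polynomial bounded by $C2^{-l\beta}$. By equivalence of norms on polynomials of fixed degree,

$$
P_l-P_{l-1}=\langle\alpha_l,\phi_l\rangle,\qquad \|\alpha_l\|\le Cw_l,\qquad w_l=2^{l(k/2-\beta)} .
$$

Put $w=\sum_lw_l$, so that $w\le C\sqrt T\,r_T$. Take

$$
\Phi=\frac{(\sqrt{w_l}\,\phi_l)_l}{C\sqrt w},\qquad \alpha_\pi=C\sqrt w\,\big(\alpha_l/\sqrt{w_l}\big)_l .
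$$

Then $\|\Phi\|\le1$, $\|\alpha_\pi\|\le C'w$, and $\langle\alpha_\pi,\Phi\rangle=P_J$. Finally, $2^{-J\beta}\le T^{-\beta/k}\le r_T$. ∎

We also use the following *bump construction*. Let $\psi$ be smooth, supported in $[-1,1]^k$, with $\psi(0)=1$. Suppose points $z_i$ are separated by at least $\Delta\le1$ in the sup norm. For small $c$ and any signs $\sigma_i$, the function

$$
\frac12+c\Delta^\beta\sum_i\sigma_i\,\psi\big(4(x-z_i)/\Delta\big)
$$

belongs to $\Pi_\beta$. Its value at $z_i$ is $1/2+c\Delta^\beta\sigma_i$.

**Proof of Corollary 4.1.** By Theorem 4.1, it suffices to bound $\mathfrak R_T$.

(1) A singleton has $\mathfrak R_T=0$. If $\pi(x)\ne\pi'(x)$, the constant tree at $x$ gives

$$
\mathfrak R_T\ge\frac{|\pi(x)-\pi'(x)|}{2T}\,E\Big|\sum_t\varepsilon_t\Big|\ge\frac{|\pi(x)-\pi'(x)|}{2\sqrt{3T}} .
$$

For finite $\Pi$, we have $E\exp(\lambda\sum_t\varepsilon_t\pi(x_t))\le e^{\lambda^2T/2}$ on every tree. Jensen's inequality gives $T\mathfrak R_T\le\lambda^{-1}\log|\Pi|+\lambda T/2$. Optimize over $\lambda$.

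(2) On any tree, orthogonality of the terms gives $E\|\sum_t\varepsilon_t\Phi(x_t)\|\le\sqrt T$. Lemma A.2 then yields $\mathfrak R_T\le Cr_T$. For the lower bound, use part 1 together with the bump construction at $T$ fixed points separated by $\Delta=1/\lceil T^{1/k}\rceil$.

(3) Let $x_t$ be the midpoint of the current interval, starting from $[-1,1]$. Keep the right half if $\varepsilon_t=1$ and the left half otherwise. A cutoff $z$ inside the final interval satisfies $\mathbf 1\{x_t\le z\}=\mathbf 1\{\varepsilon_t=1\}$ for all $t$. Hence $\mathfrak R_T\ge(1-2\kappa)/2$. Apply Theorem 4.1 with $k=1$.

(4) Rakhlin, Sridharan and Tewari (2015) prove that a class of $[-1,1]$-valued functions has $\mathfrak R_T\to0$ if and only if its sequential fat-shattering dimension is finite at every positive scale. ∎

### A.5 Additive Time Effects

**Proof of Theorem 5.1.**

*Step 1: a pathwise bound.* In (1), $(v_{t+1}-b_t)\langle S_t,\Phi(x_t)\rangle\le0$ because $|v_{t+1}|\le1$. Thus $\|S_{t+1}\|^2\le\|S_t\|^2+4$.

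With $K=T-k+1\ge T/2$, this gives $\|S_{T+1}\|\le2\sqrt K$. By Lemma A.2, for every sequence and every $\pi\in\Pi_\beta$,

$$
\Big|\frac1K\sum_{j=k}^T\pi(x_j)(v_{j+1}-b_j)\Big|\le Cr_T .\tag{4}
$$

*Step 2: bias.* Fix a unit and drop its index. Time effects cancel in the group demeaning, so $\tilde V_t$ is $V_t$ minus its group mean, clipped. Use this formula to define $\tilde V_t$ for all $t$, and define $\tilde X_t$ accordingly.

The units are independent and each is stationary given its type. Hence $\tilde V$ is stationary given $U$. Shifting the $j$th term of $B$ forward by $j$ and applying (4),

$$
\big|E[\pi_U(\tilde X_0)(\tilde V_1-B)]\big|
=\Big|E\,\frac1K\sum_{j=k}^T\pi_U(\tilde X_j)\big(\tilde V_{j+1}-b(\tilde V_1,\dots,\tilde V_j)\big)\Big|\le Cr_T .
$$

Since $EV_t=0$, we have $E(\tilde V_t-V_t)^2\le1/m$. Hölder continuity and Assumption 2.2 therefore give

$$
|E[W(V_1-B)]|=|E[\pi_U(X_0)(V_1-B)]|\le C\big(r_T+m^{-\min\{\beta,1\}/2}\big).
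$$

The same argument with the constant rule $1/2$ bounds $|E[V_1-B]|$.

The population counterpart of $\hat\theta$ differs from $\theta$ by $E[V_1-B\mid W=1]-E[V_1-B\mid W=0]$. By overlap, this difference obeys a bound of the same order.

*Step 3: sampling error.* Let $R=Y_1-B\in[-3,3]$, $p=EW$, and $\nu=E[R\mid W=1]$. Let $\hat p$ and $\hat\nu$ be the sample analogs, and write $E_n$ for the sample mean. Since $\hat p(\hat\nu-\nu)=E_n[W(R-\nu)]$,

$$
p\,|\hat\nu-\nu|\le|E_n[W(R-\nu)]|+6|\hat p-p| .
$$

Both quantities inside absolute values on the right are averages of $\lfloor n/m\rfloor$ independent, bounded, mean-zero group means. Hence $E|\hat\nu-\nu|\le C\sqrt{m/n}$. The control mean is handled in the same way. This proves the upper bound.

*Step 4: the lower bound.* Let $M=\lceil(T+1)^{1/k}\rceil$ and $L=M^k>T$. Take an alphabet of $M$ equally spaced points from $-1/4$ to $1/4$. Let $(d_i)_{i\in\mathbb Z/L}$ be a de Bruijn cycle on it, meaning that every word of length $k$ occurs exactly once.

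Let $U=(\sigma_i)_{i\in\mathbb Z/L}$ consist of independent fair signs. Let $I$ be an independent uniform element of $\mathbb Z/L$, drawn separately for each unit. Set

$$
V_t=\tfrac12\sigma_{I+t-1}+d_{I+t}.
$$

This process has mean zero and is stationary given $U$.

Given $U$, the $L$ possible values of $X_0$ are separated by at least $\Delta=1/(2M)$. The bump construction therefore gives two families of rules in $\Pi_\beta$ with

$$
\pi_U^\pm(X_0)=\tfrac12\pm\rho\,\sigma_I,\qquad \rho=c\Delta^\beta .
$$

In world $\pm$, use $\pi_U^\pm$, set $\delta_t=0$ for $t\le0$, and set $\delta_1=\pm\rho$. Let $Y_1(1)=0$, and let $Y_1(0)\in\{-2,2\}$ have conditional mean $\delta_1+V_1$.

Let $\mathcal G$ be generated by $I$ and all the signs other than $\sigma_I$. Since $L>T$, the observed history is $\mathcal G$-measurable. In both worlds,

$$
P(W=1\mid\mathcal G)=\tfrac12,\qquad E[Y_1\mid\mathcal G,W=0]=\pm\rho+(d_{I+1}\mp\rho)=d_{I+1}.
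$$

The control outcome takes only two values and the treated outcome is zero, so the observed laws coincide. However, $E[V_1\mid W=1]=\pm\rho$, so $\theta=\mp2\rho$. Every estimator thus has mean absolute error at least $2\rho\ge c'T^{-\beta/k}$ in one of the two worlds. ∎
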